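\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\F{{\bf F}}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\O{{\cal O}}
\def\Ah{\widehat{A}}
\def\Fb{\overline{F}}
\def\Fpb{\overline{\F}_p}
\def\Tr{\mathrm{Tr}}
\def\pf{\par\vspace{1ex}\textit{Proof.}\ }
\def\qed{\hfill$\square$\par}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\vspace{1.5ex}\refstepcounter{para}{\bf\thepara}\ }
\newcommand{\sect}[1]{\par\vspace{3ex}\refstepcounter{section}{\bf\thesection.\ #1}\par\nopagebreak}

\begin{document}

{\footnotesize\noindent Math.\ Subj.\ Class.: 11G09, 14G22, 14H30, 11J93}

\vspace{1.5cm}

\begin{center}
{\Large Fields of definition of\\[1ex] noncongruence Drinfeld modular curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\begin{quote}{\small {\bf Abstract.} A subgroup $\Gamma$ of finite index in $GL(2,\F_q[T])$ defines a covering of the Drinfeld $j$-line. We determine the smallest algebraically closed extension of $\F_q(T)$ over which this covering is defined, and compute its transcendence degree from the unipotent elements of $\Gamma$. The degree is zero exactly when $\Gamma$ has non-zero level. We deduce that a Drinfeld modular curve is algebraic over $\F_q(T)$ if and only if it can be uniformized by a group of non-zero level. In contrast with Belyi's theorem, the generic curve of every genus $g\geq 2$ turns out to be a Drinfeld modular curve. The main tool is an algebraic independence theorem for the zeros of the adjoint Carlitz exponential.}
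\end{quote}

\vspace{2ex}

{\bf Introduction.}

\vspace{1ex}
By Belyi's theorem \cite{Bel}, a compact Riemann surface is defined over $\overline{\Q}$ if and only if it is the compactified quotient of the upper half plane by a subgroup of finite index in $SL(2,\Z)$. The ``if'' part is the starting point for the arithmetic of noncongruence modular curves. It holds because a covering with fixed branch points has no moduli in characteristic zero.

This paper treats the same question over function fields. Let $q$ be a power of a prime $p$, and put $A=\F_q[T]$, $F=\F_q(T)$ and $F_\infty=\F_q((1/T))$. Let $C$ be the completion of an algebraic closure of $F_\infty$, and $\Fb$ the algebraic closure of $F$ in $C$. The group $G=GL(2,A)$ acts on $\Omega=C-F_\infty$. For {\sl any} subgroup $\Gamma$ of finite index in $G$, the quotient $\Gamma\backslash\Omega$ compactifies to a projective curve $X_\Gamma$ over $C$. We call it a {\sl Drinfeld modular curve}. It is a covering of the $j$-line $X(1)=X_G$.

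If $\Gamma$ is a congruence subgroup, then $X_\Gamma$ is defined over $\Fb$, by Drinfeld's modular interpretation \cite{Dr}. The problem of finding a counterpart of Belyi's theorem for $\Omega$ was raised by Joshi \cite{Jo}. One then has to know which of the other curves $X_\Gamma$ are defined over $\Fb$. The classical argument does not apply, because the cusps are wildly ramified. Indeed, $G$ has uncountably many subgroups of finite index (Serre \cite{Se70}), so not all the coverings $X_\Gamma\to X(1)$ can be defined over $\Fb$. But counting says nothing about a given group.

\medskip

{\bf Example.} \ The principal congruence subgroup $\Gamma(T)$ is a free product of $q+1$ groups of unipotent matrices. Given non-zero additive maps $\xi,\eta:A\to\F_p$, define $\Gamma(T)\to\F_p^2$ by
$$\begin{pmatrix}1&Ta\\0&1\end{pmatrix}\mapsto(\xi(a),0),\qquad
\begin{pmatrix}1&0\\Ta&1\end{pmatrix}\mapsto(0,\eta(a)),$$
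and by zero on the other factors. The kernel uniformizes a curve
$$(h_1^p-h_1)(h_2^p-h_2)=\kappa,$$
where $\kappa\in C$ is given by an infinite product depending on $\xi$ and $\eta$. When is $\kappa$ algebraic over $F$?

\medskip

To state the answer in general, write $u(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. The {\sl quasi-level} of $\Gamma$ is
$$\Lambda(\Gamma)=\{a\in A: gu(a)g^{-1}\in\Gamma\mbox{ for all }g\in G\},$$
and the {\sl level} is the largest ideal contained in it (cf.\ Mason and Schweizer \cite{MS}). The quasi-level is an $\F_q$-subspace of finite index in $A$. Unlike a subgroup of finite index in $\Z$, it need not contain a non-zero ideal. We measure the failure by
$$r(\Gamma)=\lim_{n\to\infty}\frac1n\,\mathrm{codim}_{\F_q}\{a\in A: a,Ta,\dots,T^{n-1}a\in\Lambda(\Gamma)\}.$$
This is an integer, and it vanishes exactly when the level is non-zero (cf.\ \ref{rank}).

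\medskip

{\bf Main Theorem on Coverings} (cf.\ \ref{main}). \ {\sl Let $\Gamma$ be of finite index in $G$. There is a smallest algebraically closed field $k_\Gamma$ with $F\subseteq k_\Gamma\subseteq C$ over which $X_\Gamma\to X(1)$ is defined, and
$$\mathrm{trdeg}(k_\Gamma/F)=r(\Gamma).$$
In particular, the covering is defined over $\Fb$ if and only if $\Gamma$ has non-zero level.}

\medskip

The covering descends to a field exactly when its Artin--Schreier equations at the cusps do. Their coefficients are, up to an algebraic factor, values of one additive function $w:F_\infty/A\to C$. In Part A we show that $w$ sends $A$-linearly independent elements to algebraically independent numbers (\ref{indep}). The reason is that $w$ contracts so strongly that any algebraic relation at a point also holds at its good torsion approximations, and the Galois orbits of these fill out the whole space.

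\medskip

{\bf Example} (continued). \ Take $\eta(a)=\Tr\,a(0)$ and $\xi(\sum a_iT^i)=\Tr\sum\epsilon_ia_i$, where $\Tr$ is the trace from $\F_q$ to $\F_p$ and $(\epsilon_i)$ is a non-zero sequence in $\F_q$. Then $\kappa$ is algebraic over $F$ if and only if the sequence is eventually periodic (cf.\ \ref{example}).

\medskip

A curve may be algebraic although a given map from it to the line is not. Our second result concerns the curves alone.

\medskip

{\bf Main Theorem on Curves} (cf.\ \ref{curves} and \ref{generic}). \ {\sl
{\rm (a)} A Drinfeld modular curve is defined over $\Fb$ if and only if it is isomorphic to $X_\Gamma$ for some $\Gamma$ of non-zero level.

{\rm (b)} For every $g\geq2$, the curves of genus $g$ in {\rm (a)} are Zariski dense in the moduli space $M_g$.

{\rm (c)} For every $g\geq2$, there is a subgroup $\Gamma$ of index $(3p-4)(g-1)$ in $\Gamma(T)$ such that $X_\Gamma$ has genus $g$ and its moduli point has transcendence degree $3g-3$ over $F$.}

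\medskip

So the implication ``modular $\Rightarrow$ algebraic'' fails as badly as it can, and non-zero level is exactly the condition that restores it. On the way we characterize the coverings $X_\Gamma\to X_{\Gamma(T)}$ by their ramification and by the splitting of one valuation (\ref{criterion}).

\medskip

{\bf Remark.} \ The implication ``algebraic $\Rightarrow$ modular'' fails for a simple reason: every $X_\Gamma$ has totally degenerate reduction. We do not determine which of the totally degenerate curves over $\Fb$ are modular. The tame and wild Belyi theorems in characteristic $p$ (see \cite{AT}) concern the branching of maps to $\P^1$ and do not involve uniformization by $\Omega$.

\medskip

{\bf Remark.} \ The principle that the moduli of a wild covering are carried by its local extensions goes back to Harbater \cite{Ha}. Cornelissen and Kato \cite{CK} counted these moduli for ordinary curves, including the congruence Drinfeld modular curves. The function $w$ comes from Poonen's duality for fractional power series \cite{Po}. What we add is the determination of the algebraic relations among its values, and the consequences for $X_\Gamma$.

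\medskip

{\bf Convention.} \ Curves are smooth, projective and connected, and coverings of curves are finite and separable. Analytic spaces are taken in the sense of Berkovich. We normalize $|T|=q$, and $\log$ is to the base $q$.

\vspace{4ex}

{\bf PART A: TRANSCENDENCE}

\sect{Characters and Artin--Schreier equations}

\para\label{dual}{\bf The dual of $A$.} \ Let $\Ah=\mathrm{Hom}(A,\F_p)$. It is a compact group, and an $A$-module by $(a\xi)(b)=\xi(ab)$. We identify it with $F_\infty/A$: a Laurent series $\xi$ gives the character that sends $a$ to the trace of the coefficient of $T^{-1}$ in $a\xi$. Let $\|\xi\|$ be the absolute value of the fractional part of $\xi$. If $\xi\neq0$, then $\|\xi\|=q^{-m-1}$, where $m$ is the least degree of a polynomial on which $\xi$ does not vanish.

\para\label{carlitz}{\bf The Carlitz exponential.} \ We recall some facts from \cite{Go}, Chapters 2--4 and 7. A non-constant entire function on $C$ is surjective, and is determined up to a constant factor by its divisor. For an additive subgroup $\Lambda\subset C$ meeting each disc in a finite set,
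$$e_\Lambda(z)=z\prod_{0\neq a\in\Lambda}(1-z/a)$$
is entire and additive with kernel $\Lambda$. If $\Lambda'$ has finite index in $\Lambda$, then $e_\Lambda$ is a separable additive polynomial in $e_{\Lambda'}$.

Let $a\mapsto\rho_a$ be the Carlitz module, so $\rho_T(X)=TX+X^q$. There is a constant $\tilde\pi\in C^*$ such that $E=\tilde\pi e_A$ satisfies $E(az)=\rho_a(E(z))$. Put $\lambda=E(1/T)$. Then $\lambda^{q-1}=-T$. Since $|e_A(z)|=|z|$ for $|z|<1$, we have $\log|\tilde\pi|=q/(q-1)$, and all roots of all $\rho_a$, $a\neq0$, have absolute value at most $|\lambda|$.

For monic $N\in A$, the polynomial $\rho_N\in A[X]$ is monic of degree $|N|$, with derivative $N$ and roots $\lambda_a=E(a/N)$, $a\in A/N$. These roots generate a Galois extension $F_N$ of $F$ with group $(A/N)^*$, where $b$ acts by $\lambda_a\mapsto\lambda_{ab}$ (Carlitz; see Hayes \cite{Hay}).

\para\label{w}{\bf Proposition.} \ {\sl For each $\xi\in\Ah$ there is a unique pair consisting of an additive entire function $h_\xi$ and a constant $w(\xi)\in C$ such that
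$$h_\xi^p-h_\xi=w(\xi)E,\qquad h_\xi|_A=\xi.$$
The map $w$ is $\F_q$-linear and has the following properties.

{\rm (a)} If $\rho_a=\sum c_iX^{q^i}$, then $w(a\xi)=\sum(c_iw(\xi))^{1/q^i}$.

{\rm (b)} If $\xi\neq0$, then $\displaystyle\log|w(\xi)|=-\frac1{(q-1)\|\xi\|}$.

\noindent In particular $w$ is injective and continuous, and $|w(\xi)|<1$ for all $\xi$.}

\pf The difference of two solutions is a solution $(h,w)$ for $\xi=0$. If $h\neq0$, then $h(z_0)=1$ for some $z_0$, and $z_0\notin A$. Hence $w=0$ and $h^p=h$, which is impossible for non-constant $h$. So $h=0$ and $w=0$. This proves uniqueness.

Let $\xi\neq0$, let $\Lambda=\ker\xi$, and choose $b$ of least degree $m$ with $\xi(b)=1$. Put $h_\xi=e_\Lambda/e_\Lambda(b)$. It restricts to $\xi$, and $h_\xi^p-h_\xi$ has simple zeros exactly at $A$. So it is a multiple of $E$, and comparing derivatives gives
$$w(\xi)=-\frac{1}{\tilde\pi\,e_\Lambda(b)}.$$
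Additivity of $w$ follows from uniqueness.

For (a), put $k_i=(c_iw(\xi))^{1/q^i}E$ and $g_i=\sum_{p^\nu<q^i}k_i^{p^\nu}$. Then $g_i$ vanishes on $A$ and $g_i^p-g_i=k_i^{q^i}-k_i$. Therefore $h(z)=h_\xi(az)-\sum g_i(z)$ restricts to $a\xi$ and satisfies $h^p-h=\sum k_i$. This proves (a), and the case $a\in\F_q$ gives linearity.

For (b), consider the factors $(a-b)/a$ of $e_\Lambda(b)$. If $\deg a\geq m$, the factor has absolute value $1$, because $a-b\notin\Lambda$ has degree at least $m$. All polynomials of degree less than $m$ lie in $\Lambda$. Hence
$$\log|e_\Lambda(b)|=m+\sum_{a\neq0,\ \deg a<m}(m-\deg a)=m+\sum_{i=1}^m(q^i-1)=q+\dots+q^m.$$
Adding $\log|\tilde\pi|$ gives $q^{m+1}/(q-1)$, as required. \qed

\vspace{1ex}
{\bf\ref{w}.1 Remark.} \ The operator in (a) is the adjoint of $\rho_a$. In the language of \cite{Po}, the image of $w$ is the kernel of the adjoint of the exponential, and $w$ identifies this kernel with the dual of the lattice.

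\para\label{torsion}{\bf Proposition.} \ {\sl Let $N$ be monic and $N\eta=0$. Then $w(\eta)\in F_N$, and $N^2w(\eta)$ is integral over $A$. The element $b^{-1}\in(A/N)^*=\mathrm{Gal}(F_N/F)$ sends $w(\eta)$ to $w(b\eta)$.}

\pf We may assume $\eta\neq0$, and regard $\eta$ as a character of $A/N$. A suitable multiple $H$ of $\prod_{\eta(a)=0}(X-\lambda_a)$ is additive of degree $|N|/p$ and satisfies $H(\lambda_a)=\eta(a)$ for all $a$. Comparing zeros gives $H^p-H=w\rho_N$ for some $w$. The function $H(E(z/N))$ then shows that $w=w(\eta)$. By Lagrange interpolation,
$$H(X)=\sum_{a\in A/N}\eta(a)\frac{\rho_N(X)}{N(X-\lambda_a)}.$$
Since $Nw=-H'(0)$, we obtain
$$w(\eta)=\frac1N\sum_{0\neq a\in A/N}\frac{\eta(a)}{\lambda_a}.\leqno{(\ref{torsion}.1)}$$
The $\lambda_a$ are integral and the product of the non-zero ones is $\pm N$, so each $N/\lambda_a$ is integral. All assertions now follow from the formula. \qed

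\sect{Algebraic independence}

\para\label{approx}{\bf Torsion approximations.} \ Let $\xi=(\xi_1,\dots,\xi_r)\in\Ah^r$, and write $w(\xi)=(w(\xi_1),\dots,w(\xi_r))$. For $n\geq1$, the inequalities $\|N\xi_i\|\leq q^{-n-1}$ impose $rn$ linear conditions on $N\in A$. So they have a monic solution $N=N_n$ of degree at most $rn$. Let $\delta_i$ be the fractional part of $N\xi_i$, and put $\eta^{(n)}_i=\xi_i-\delta_i/N$. Then
$$N\eta^{(n)}=0,\qquad\|\xi_i-\eta_i^{(n)}\|\leq q^{-n-1}|N|^{-1}.$$
In particular $\eta^{(n)}\to\xi$. By \ref{w}(b),
$$\log|w(\xi_i)-w(\eta_i^{(n)})|\leq-q^n|N|.\leqno{(\ref{approx}.1)}$$

\para\label{liouville}{\bf Proposition.} \ {\sl {\rm (a)} Let $P\in F[X_1,\dots,X_r]$ vanish at $w(\xi)$. If $n$ is large, then $P(w(b\eta^{(n)}))=0$ for all $b\in(A/N_n)^*$.

{\rm (b)} Let $Z$ be the smallest subvariety of affine $r$-space that is defined over $\Fb$ and contains $w(\xi)$. Then $w(\eta^{(n)})\in Z$ for all large $n$.}

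\pf (a) We may assume that $P$ is non-zero with coefficients in $A$. Let $D$ be its degree and $H\geq1$ the largest absolute value of a coefficient. Write $N=N_n$ and $\eta=\eta^{(n)}$. By \ref{torsion}, the product
$$\nu=\prod_{b\in(A/N)^*}N^{2D}P(w(b\eta))$$
is the norm of an integral element of $F_N$, so $\nu\in A$. There are at most $|N|$ factors. All values of $w$ lie in the unit disc, so each factor has absolute value at most $|N|^{2D}H$. For $b=1$ this bound improves by the factor $q^{-q^n|N|}$, by (\ref{approx}.1) and the vanishing of $P(w(\xi))$. Thus
$$\log|\nu|\leq|N|\,(2Drn+\log H-q^n),$$
which is negative for large $n$. Then $\nu=0$. The factors are conjugate, so all of them vanish.

(b) By (a), applied to generators of the ideal of relations over $F$, the points $w(\eta^{(n)})$ eventually lie on the smallest $F$-variety containing $w(\xi)$. Its irreducible components over $\Fb$ have the same dimension, and one of them is $Z$. The others do not contain $w(\xi)$, since they do not contain $Z$. Hence they do not contain points close to $w(\xi)$. \qed

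\para\label{indep}{\bf Theorem.} \ {\sl If $\xi_1,\dots,\xi_r\in\Ah$ are linearly independent over $A$, then $w(\xi_1),\dots,w(\xi_r)$ are algebraically independent over $F$.}

\pf We use equidistribution of Galois orbits of torsion points, as one does for roots of unity (cf.\ \cite{Bi}). Let $\mu_n$ be the image of the uniform probability measure on $(A/N_n)^*$ under $b\mapsto b\eta^{(n)}$. We claim that $\mu_n$ converges weakly to the Haar measure of $\Ah^r$.

Let $\psi$ be a non-trivial complex character of $\F_p$. The non-trivial characters of $\Ah^r$ are the maps $\chi(\theta_1,\dots,\theta_r)=\psi(\sum\theta_i(a_i))$ with $(a_i)\in A^r$ non-zero. Fix one, put $\theta=\sum a_i\eta_i^{(n)}$, and let $M$ be the monic generator of the annihilator of $\theta$. Then $M$ divides $N_n$, and $\theta$ is a character of $A/M$ that vanishes on no non-zero ideal. Since $(A/N_n)^*\to(A/M)^*$ is onto,
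$$\int\chi\,d\mu_n=\frac1{\#(A/M)^*}\sum_{b\in(A/M)^*}\psi(\theta(b)).$$
Apply inclusion-exclusion over the prime divisors of $M$. The sum over each non-zero ideal of $A/M$ vanishes, so the displayed sum is $0$ or $\pm1$. As $n\to\infty$, the element $\theta$ tends to $\sum a_i\xi_i$, which is not torsion. Each non-zero polynomial kills only finitely many elements of $\Ah$, so $\deg M\to\infty$. Hence $\#(A/M)^*\to\infty$, the integral tends to zero, and the claim follows.

Now let $P\in F[X_1,\dots,X_r]$ vanish at $w(\xi)$. The zero set of $P\circ w$ is closed in $\Ah^r$. By \ref{liouville}(a) it has full $\mu_n$-measure for large $n$. It therefore has full Haar measure, and is all of $\Ah^r$. Since $w(\Ah)$ is infinite, $P=0$. \qed

\para\label{trdeg}{\bf Corollary.} \ {\sl For a finite subset $W\subset\Ah$, the transcendence degree of $F(w(W))$ over $F$ is the rank of the $A$-module generated by $W$.}

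\pf Let $\xi_1,\dots,\xi_r$ be a maximal linearly independent subset of $W$. Each $\xi\in W$ satisfies a relation $a\xi=\sum a_i\xi_i$ with $a\neq0$. By \ref{w}(a), $w(\xi)$ is algebraic over $F(w(\xi_1),\dots,w(\xi_r))$. Now apply \ref{indep}. \qed

\vspace{4ex}

{\bf PART B: MODULAR CURVES}

\sect{Structure at the cusps}

\para\label{XT}{\bf The curve of level $T$.} \ We use the following standard facts (\cite{Dr}, \cite{Ge}). The group $\Gamma(T)$ acts freely on the $C$-points of $\Omega$, and the function
$$x(z)=\frac{e_{Az+A}(z/T)}{e_{Az+A}(1/T)}$$
identifies $\Gamma(T)\backslash\Omega$ with $\P^1-\P^1(\F_q)$. It satisfies $x(\gamma z)=\gamma(x(z))$ for $\gamma\in GL(2,\F_q)$. The $j$-invariant lies in $F(x)$, and $F(x)/F(j)$ is Galois with group $PGL(2,\F_q)$.

For each {\sl cusp} $c\in\P^1(\F_q)$ choose $\gamma_c\in GL(2,\F_q)$ with $\gamma_c(\infty)=c$, taking $\gamma_\infty=1$ and $\gamma_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put
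$$x_c=\gamma_c^{-1}(x),\qquad u_c(a)=\gamma_cu(Ta)\gamma_c^{-1},\qquad U_c=u_c(A).$$
Nagao's theorem (\cite{Se80}, II.1.6) presents $G$ as the amalgam of $GL(2,\F_q)$ and the upper triangular subgroup of $G$ over their intersection. It follows that $\Gamma(T)$ is the free product of the groups $U_c$.

We divide $\P^1$ into the open discs $D_c=\{|x_c|>1\}$ and their complement $\mathcal D$, which is an affinoid containing the Gauss point $\zeta$. We regard $\mathcal D$ and $\zeta$ as lying in the $z$-line as well, and so in $\Omega$. Finally, put
$$y(z)=E(z/T)/\lambda,\qquad\Omega_\infty=\{z:|y(z)|>1\}.$$

\para\label{charts}{\bf Lemma.} \ {\sl {\rm (a)} The set $\Omega_\infty$ is the complement of the closed discs of radius $1$ about the points of $TA$. It lies in $\Omega$.

{\rm (b)} The function $x$ induces an isomorphism $U_\infty\backslash\Omega_\infty\to D_\infty-\{\infty\}$, and $x-y$ is holomorphic at $\infty$.

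{\rm (c)} The function $x$ restricts to an automorphism of $\mathcal D$.}

\pf The product for $e_A$ gives $|y-z|\leq q^{-1}$ on the closed unit disc, so $y$ is an automorphism of that disc. Since $y$ is additive with kernel $TA$, this proves the first part of (a). The discs in question cover $F_\infty$, whence the second part. Also, $y$ identifies $U_\infty\backslash\Omega_\infty$ with $\{1<|y|<\infty\}$.

Comparing zeros in $t$ gives $e_{Az+A}(t)=e_A(t)\prod_{a\neq0}(1-E(t)/E(az))$. Hence
$$x=y\prod_{0\neq a\in A}\frac{1-\lambda y/\rho_{aT}(\lambda y)}{1-\lambda/\rho_{aT}(\lambda y)}.$$
Suppose that $|y|>1$ or $y\in\mathcal D$. Then $\rho_T(\lambda y)=\lambda^q(y^q-y)$ has absolute value $|\lambda y|^q>|\lambda|$, so $|\rho_{aT}(\lambda y)|=|\lambda y|^{q|a|}$. The product therefore converges uniformly, and $|x/y-1|\leq q^{-1}$. Moreover $x/y$ is a power series in $1/y$ with constant term $1$ on $|y|>1$. This gives (b). On $\mathcal D$ it gives $|x-z|\leq q^{-1}$, and hence (c). \qed

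\para\label{pieces}{\bf The curves $X_\Gamma$.} \ Let $\Gamma$ have finite index in $\Gamma(T)$, and let $\Sigma=\Gamma(T)/\Gamma$, so that $\Gamma\backslash\Omega=\Gamma(T)\backslash(\Omega\times\Sigma)$. By \ref{charts}, $x^{-1}(\mathcal D)$ is the disjoint union of the translates of $\mathcal D$ under $\Gamma(T)$. Likewise $x^{-1}(D_c)$ is the disjoint union of the translates of $\gamma_c\Omega_\infty$, indexed by $\Gamma(T)/U_c$. Thus the part of $\Gamma\backslash\Omega$ over $\mathcal D$ is $\mathcal D\times\Sigma$, and its components over $D_c$ correspond to the orbits of $U_c$ on $\Sigma$.

Consider an orbit with stabilizer $u_c(\Lambda)$. We have $y=P(s)$, where $s=e_\Lambda(z/T)$ and $P$ is a separable additive polynomial. Via $\gamma_c$, the corresponding component is $V_\Lambda-\{\infty\}$, where
$$V_\Lambda=\{s\in\P^1:|P(s)|>1\}.$$
This is the complement of finitely many disjoint closed discs in $\P^1$. Adding the points $s=\infty$ gives a finite analytic covering $X_\Gamma\to\P^1$, which is algebraic by GAGA.

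For an arbitrary $\Gamma$ of finite index in $G$, let $\Gamma^\circ$ be the intersection of $\Gamma(T)$ with all conjugates of $\Gamma$. Then $X_{\Gamma^\circ}\to X(1)$ is Galois, and $X_\Gamma$ is the quotient of $X_{\Gamma^\circ}$ by $\Gamma/\Gamma^\circ$.

We put $v(\xi)=\lambda w(\xi)$. Since $\lambda\in\Fb$, the statements \ref{liouville}(b), \ref{indep} and \ref{trdeg} hold for $v$ as well. By \ref{w}(b),
$$\log|v(\xi)|=-(1+q+\dots+q^m)\quad\mbox{if }\|\xi\|=q^{-m-1}.\leqno{(\ref{pieces}.1)}$$

\para\label{local}{\bf Proposition.} \ {\sl Let $\Gamma\subseteq\Gamma(T)$ have finite index. The covering $X_\Gamma\to\P^1$ is unramified outside the cusps. At the point over $c$ given by an orbit with stabilizer $u_c(\Lambda)$, the completed function field is generated over $C((1/x_c))$ by the roots of
$$h^p-h=v(\xi)\,x_c\qquad(\xi\in\Lambda^\perp),$$
where $\Lambda^\perp\subset\Ah$ is the annihilator of $\Lambda$.}

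\pf We may take $c=\infty$. The extension is $C((1/s))/C((1/y))$, which is Galois with group $A/\Lambda$. For $\xi\in\Lambda^\perp$, the function $h=h_\xi(z/T)$ is a polynomial in $s$, and $a\in A$ sends it to $h+\xi(a)$. So these functions generate the extension. They satisfy $h^p-h=v(\xi)y$. By \ref{charts}(b), $C((1/y))=C((1/x))$ and $x-y\in C[[1/x]]$. Every element of $C[[1/x]]$ has the form $f^p-f$, so we may replace $y$ by $x$. \qed

\sect{Main theorem on coverings}

\para\label{type}{\bf Coverings of a given type.} \ We work inside a separable closure of $C(x)$. Let $k$ be an algebraically closed field with $F\subseteq k\subseteq C$. The compositum $k(x)^{\rm sep}C$ is Galois over $C(j)$, with the same group as $k(j)^{\rm sep}$ over $k(j)$. So a covering of the $j$-line or of the $x$-line is defined over $k$ if and only if its function field lies in this compositum. The property therefore passes to subcoverings, composita and Galois closures.

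For a finite set $S\subset C$, let $L(S)$ be generated over $C(x)$ by the roots of
$$h^p-h=\sigma\,\gamma(x)\qquad(\sigma\in S,\ \gamma\in PGL(2,\F_q)).$$
It is unramified outside the cusps. Its completion over $c$ is generated by the roots of $h^p-h=\sigma x_c$ with $\sigma$ in the $\F_q$-span of $S$. We say that a finite separable extension $M$ of $C(x)$, or the corresponding covering, has {\sl type $S$} if $ML(S)/L(S)$ is everywhere unramified. Equivalently, each completion of $M$ embeds in the completion of $L(S)$ over the same point of $\P^1$.

\para\label{descent}{\bf Lemma.} \ {\sl If $S\subset k$, then every covering of type $S$ is defined over $k$. There are only finitely many coverings of type $S$ and of given degree.}

\pf The curve with function field $L(S)$ is defined over $k$. Its \'etale fundamental group is unchanged by extension from $k$ to $C$, and is topologically finitely generated (\cite{SGA}, X.1.8 and X.2.9). So $ML(S)$ is defined over $k$, and there are finitely many possibilities for it when the degree of $M$ is fixed. Each has finitely many subfields containing $C(x)$. \qed

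\para\label{rank}{\bf The invariant $r(\Gamma)$.} \ Let $\Lambda=\Lambda(\Gamma)$. Conjugation by diagonal matrices shows that it is an $\F_q$-subspace, and so is the finite group $\Lambda^\perp$. The annihilator of $\{a:a,Ta,\dots,T^{n-1}a\in\Lambda\}$ is $\Lambda^\perp+T\Lambda^\perp+\dots+T^{n-1}\Lambda^\perp$. Its dimension is $rn+O(1)$, where $r$ is the rank of the $A$-module $A\Lambda^\perp$. Hence
$$r(\Gamma)=\mathrm{rank}_A\,A\Lambda^\perp.$$
This vanishes if and only if some $N\neq0$ kills $\Lambda^\perp$, that is, $NA\subseteq\Lambda$.

\para\label{main}{\bf Theorem.} \ {\sl Let $\Gamma$ have finite index in $G$, and let $k_\Gamma$ be the algebraic closure of $F(w(\Lambda(\Gamma)^\perp))$ in $C$. Let $k$ be algebraically closed with $F\subseteq k\subseteq C$.

{\rm (a)} The covering $X_\Gamma\to X(1)$ is defined over $k$ if and only if $k\supseteq k_\Gamma$.

{\rm (b)} The transcendence degree of $k_\Gamma$ over $F$ is $r(\Gamma)$.

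\noindent In particular, the covering is defined over $\Fb$ if and only if $\Gamma$ has non-zero level.}

\pf Part (b) follows from \ref{trdeg} and \ref{rank}.

For (a), we may assume that $\Gamma$ contains the scalar matrices. Adjoining them does not change $X_\Gamma$. Nor does it change $\Lambda=\Lambda(\Gamma)$: if $u$ is unipotent and $\alpha u\in\Gamma$ with $\alpha\in\F_q^*$, then $u^{-1}=(\alpha u)^{q-1}\in\Gamma$. The function field $M$ of $X_{\Gamma^\circ}$ is now the compositum of $C(x)$ with the Galois closure of $C(X_\Gamma)/C(j)$. By \ref{type}, the covering is defined over $k$ if and only if $M$ is.

Since $\Gamma^\circ$ is normal in $G$, all orbits of $U_c$ on $\Gamma(T)/\Gamma^\circ$ have stabilizer $u_c(\Lambda')$, where $\Lambda'=\{a:Ta\in\Lambda\}$. Its annihilator is $W=T\Lambda^\perp$. By \ref{local}, $M$ has type $v(W)$. By \ref{w}(a), $k_\Gamma$ is the algebraic closure of $F(v(W))$. So if $k\supseteq k_\Gamma$, then $M$ is defined over $k$ by \ref{descent}.

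Conversely, let $M=M_0C$ with $M_0/k(x)$ Galois. The inertia groups of $M_0$ are those of $M$. So a completion of $M_0$ over $\infty$ is an elementary abelian $p$-extension of $k((1/x))$, and it generates the corresponding completion of $M$ over $C((1/x))$. Over any algebraically closed field, each Artin--Schreier class in the field of Laurent series in $1/x$ has a unique representative that is a polynomial in $x$ with all exponents prime to $p$. The representatives of the classes that split in the completion of $M$ therefore lie in $k[x]$. By \ref{local}, they are the polynomials $v(\xi)x$ with $\xi\in W$. Hence $v(W)\subset k$. \qed

\para\label{example}{\bf Example.} \ Consider the character of $\Gamma(T)$ that sends $u_c(a)$ to $\xi(a)$, for one cusp $c$, and kills the other factors. It defines a cyclic covering of $\P^1$ branched only at $c$. Such a covering is determined by its local extension, so its equation is $h^p-h=v(\xi)x_c$. Taking the cusps $\infty$ and $0$ together gives the curve of the introduction, with $\kappa=v(\xi)v(\eta)$. For $\eta=1/T$, formula (\ref{torsion}.1) gives $v(\eta)=-1/T$. By \ref{trdeg}, $\kappa$ is then algebraic if and only if $\xi=\sum\epsilon_iT^{-i-1}$ is torsion in $F_\infty/A$. This means that $(\epsilon_i)$ is eventually periodic.

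\sect{Algebraic modular curves}

\vspace{1ex}
To pass from coverings to curves, we specialize the numbers $v(\xi)$ to values at torsion points. We need to know that the covering remains modular.

\para\label{glue}{\bf Lemma.} \ {\sl Let $V$ be the complement of finitely many disjoint closed discs in $\P^1$. A finite \'etale covering of $V$ that splits over an open annulus adjacent to each of these discs splits over $V$.}

\pf Glue in split coverings of slightly larger open discs. The result is a finite \'etale covering of $\P^1$, which splits by GAGA. \qed

\para\label{criterion}{\bf Theorem.} \ {\sl A covering $f:X\to\P^1$ of the $x$-line is isomorphic to $X_\Gamma\to\P^1$ for some $\Gamma$ of finite index in $\Gamma(T)$ if and only if

{\rm (i)} it has type $v(W)$ for some finite set $W\subset\Ah$, and

{\rm (ii)} the Gauss valuation of $C(x)$ splits completely in $C(X)$.}

\pf The conditions are necessary by \ref{local} and \ref{pieces}. Assume that they hold. We may take $W$ to be an $\F_q$-subspace, say $W=\Lambda^\perp$.

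By (ii), every point over $\zeta$ has the same completed residue field as $\zeta$. So $f$ splits over an open neighbourhood of $\zeta$ (\cite{Be93}, 3.4.1). Such a neighbourhood contains an outer annulus of every residue disc. By (i), $f$ is \'etale over each residue disc without a cusp, so it splits there by \ref{glue}.

Next pull $f$ back along $V_\Lambda\to D_c$ and normalize. By (i) and the computation in \ref{local}, the result is \'etale over all of $V_\Lambda$. It splits over the preimage of an outer annulus of $D_c$, and hence over $V_\Lambda$ by \ref{glue}. So the pullback of $f$ to $\Omega$ splits over each component of $x^{-1}(D_c)$.

The pullback of $f$ to $\Omega$ is thus a topological covering. As a connected open subset of the Berkovich line, $\Omega$ is simply connected (\cite{Be90}, 4.2.1). So $x:\Omega\to\P^1$ has $d=\deg f$ lifts to $X$, and $\Gamma(T)$ permutes them. Let $\Gamma$ be the stabilizer of one lift; its index is at most $d$. The lift induces a map from $\Gamma\backslash\Omega$ to $X-f^{-1}(\P^1(\F_q))$. Both are connected finite \'etale coverings of $\P^1-\P^1(\F_q)$, so the map is surjective, and by the bound on degrees it is an isomorphism. It extends over the cusps by normality, and is algebraic by GAGA. \qed

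\para\label{curves}{\bf Theorem.} \ {\sl A Drinfeld modular curve is defined over $\Fb$ if and only if it is isomorphic to $X_{\Gamma'}$ for some $\Gamma'$ of finite index and non-zero level.}

\pf The ``if'' part is contained in \ref{main}. Conversely, let $X_\Gamma\cong X_0\otimes C$ for a curve $X_0$ over $\Fb$. Let $M$ and $W=\{\xi_1,\dots,\xi_r\}$ be as in the proof of \ref{main}, and put $S=v(W)$ and $k=k_\Gamma$.

The fields $M$, $L(S)$ and $ML(S)$ come from curves $Y$, $Y_1$ and $Y_2$ over $k$. The model of $X_\Gamma$ over $k$ is isomorphic to $X_0\otimes k$, since the two become isomorphic over $C$ and $k$ is algebraically closed. So we have coverings over $k$,
$$Y_2\to Y_1\to\P^1_x,\qquad Y_2\to Y\to\P^1_x,\qquad Y\to X_0\otimes k\to\P^1_j,$$
compatible with each other and with $\P^1_x\to\P^1_j$, and $Y_2\to Y_1$ is \'etale. Let $Q\in k[x][t]$ be the monic minimal polynomial of a generator of $k(Y)$ that is integral over $k[x]$.

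Spread these data out over a finitely generated $\Fb$-algebra $R\subset k$ containing $S$. After enlarging $R$, every $\Fb$-homomorphism $\phi:R\to\Fb$ gives curves and coverings as above, with the following properties: $X_0$ is unchanged, $Y_2^\phi\to Y_1^\phi$ is \'etale, $Y_1^\phi$ has function field $L(\phi(S))$ over $C$, and $Y^\phi$ is defined by $Q^\phi$. In particular $Y^\phi$ has type $\phi(S)$.

The fraction field of $R$ is finite over that of $R_0=\Fb[S]$. Enlarging $R$ again, we may assume that it arises from $R_0[1/\delta]$, for some $\delta\neq0$, by finitely many extensions of the form $R'\subset R'[t]/(\mbox{monic polynomial})$. Let $\eta^{(n)}$ be the torsion approximations to $(\xi_1,\dots,\xi_r)$. By \ref{liouville}(b), for large $n$ the assignment $v(\xi_i)\mapsto v(\eta_i^{(n)})$ defines a homomorphism $R_0\to\Fb$. These homomorphisms converge pointwise to the inclusion $R_0\subset C$, so they eventually do not kill $\delta$. By continuity of roots, they extend to homomorphisms $\phi_n:R\to\Fb$ that converge pointwise to the inclusion $R\subset C$.

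The covering $Y^{\phi_n}$ satisfies \ref{criterion}(i). The polynomial $Q$ splits into distinct linear factors over the completion of $C(x)$ for the Gauss valuation, and $Q^{\phi_n}\to Q$ for that valuation. By Hensel's lemma, $Q^{\phi_n}$ splits as well for large $n$. So \ref{criterion}(ii) holds, and $Y^{\phi_n}\otimes C=X_{\Gamma_1}$ for some $\Gamma_1$.

Now $X_0\otimes C$, with the map to the $j$-line given by $\phi_n$, is an intermediate covering of the Galois covering $X_{\Gamma_1^\circ}\to X(1)$. It is therefore of the form $X_{\Gamma'}\to X(1)$. It is defined over $\Fb$, so $\Gamma'$ has non-zero level by \ref{main}. \qed

\sect{The generic curve}

\para\label{family}{\bf A family of subgroups.} \ Fix $g\geq2$. Let $\Delta$ be the following graph on the vertex set $\Z/(2g-2)\Z$, with edges coloured by the cusps $0,1,\infty$. Join $2i$ to $2i+1$ by two edges of colours $0$ and $1$, and join $2i+1$ to $2i+2$ by an edge of colour $\infty$. The graph is connected, has $3g-3$ edges and first Betti number $g$, and each vertex meets one edge of each colour.

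For each edge $e$ take a copy $O_e$ of $\F_p$, and identify its elements $0$ and $1$ with the two ends of $e$. Let $\Sigma$ be the union of the $O_e$. Then
$$\#\Sigma=(2g-2)+(p-2)(3g-3)=(3p-4)(g-1).$$
Let $\xi=(\xi_e)$ be a tuple of non-zero elements of $\Ah$, indexed by the edges. For each edge $e$ of colour $c$, let $u_c(a)$ act on $O_e$ as translation by $\xi_e(a)$, and let it fix all remaining points of $\Sigma$. This is well defined, since the sets $O_e$ of one colour are disjoint. As $\Gamma(T)$ is the free product of the $U_c$, we obtain an action of $\Gamma(T)$ on $\Sigma$. It is transitive because $\Delta$ is connected. Let $X_\xi$ be the modular curve of a point stabilizer. By \ref{local}, it has type $\{v(\xi_e)\}_e$.

\para\label{reduction}{\bf Lemma.} \ {\sl The curve $X_\xi$ has genus $g$. Its stable reduction has rational components and dual graph $\Delta$. In the stable model, the node $e$ has local equation $t_1t_2=\tau_e$ with $|\tau_e|=|v(\xi_e)|^2$.}

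\pf We use \ref{pieces}. Over $\zeta$ lie points $\zeta_\sigma$, $\sigma\in\Sigma$, one in each copy of $\mathcal D$. The rest of each copy is a disjoint union of open discs. A fixed point of $U_c$ on $\Sigma$ gives an open disc over $D_c$.

For the orbit $O_e$, use the coordinate $h=h_{\xi_e}(z/T)$, transported by $\gamma_c$. The component over $D_c$ is then $\{|h^p-h|>|v(\xi_e)|\}$. Since $|v(\xi_e)|<1$, this is $\P^1$ minus the closed discs of radius $|v(\xi_e)|$ about the points of $\F_p$. After removing its Gauss point $\zeta_e$, we are left with open discs and with the $p$ annuli $|v(\xi_e)|<|h-i|<1$. The boundary of $\gamma_c\Omega_\infty$ in $\Omega$ is the orbit $U_c\zeta$. So these annuli join $\zeta_e$ to the $p$ points $\zeta_\sigma$ with $\sigma\in O_e$.

Thus the points $\zeta_\sigma$ and $\zeta_e$ form a semistable vertex set in the sense of \cite{BPR}, and all of them have genus zero. They determine a semistable model whose components correspond to these points and whose nodes correspond to the annuli. To get the stable model, first contract the components $\zeta_\sigma$ for which $\sigma$ is not a vertex of $\Delta$; each has only one node. Then contract the components $\zeta_e$, which now have two nodes. The dual graph becomes $\Delta$, and the two annuli at $\zeta_e$ combine to one of modulus $|v(\xi_e)|^2$. \qed

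\para\label{dense}{\bf Lemma.} \ {\sl Let $Z$ be a proper closed subset of $M_g$ defined over $\Fb$. There are integers $m_e\geq0$ such that $[X_\xi]\notin Z$ for every $\xi$ with $\|\xi_e\|=q^{-m_e-1}$ for all $e$.}

\pf Since $\Delta$ is trivalent, there is a unique stable curve over $\Fpb$ with rational components and dual graph $\Delta$. By \cite{DM}, the stack of stable curves is irreducible, and this curve has a smooth irreducible affine \'etale neighbourhood $(B,b)$ in it, with local coordinates $\tau_e$ at $b$ such that the node $e$ has equation $t_1t_2=\tau_e$. The valuation ring $\O_C$ is henselian with residue field $\Fpb$. So the stable model of $X_\xi$ comes from a point $\beta\in B(\O_C)$ reducing to $b$, and $|\tau_e(\beta)|=|v(\xi_e)|^2$ by \ref{reduction}.

Choose a non-zero function $\varphi\in\O(B)\otimes\Fb$ that vanishes on the preimage of $Z$. It involves finitely many elements of $\Fb$. After scaling $\varphi$, these lie in a subring $\Fpb[[\varpi]]$ of $C$ with $0<|\varpi|<1$. Expanding at $b$ turns $\varphi$ into a non-zero power series over $\Fpb$ in $\varpi$ and the $\tau_e$, whose value at $\tau(\beta)$ is $\varphi(\beta)$.

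Among the monomials that occur in this series, only finitely many are minimal for divisibility. At $\beta$, every other monomial that occurs is strictly smaller in absolute value than one of these. So if $\varphi(\beta)=0$, two distinct minimal monomials have the same absolute value. This puts the vector $(\log|v(\xi_e)|)_e$ in a finite union of affine hyperplanes that depends only on $\varphi$. By (\ref{pieces}.1), as the $m_e$ vary this vector runs through a product of infinite sets. No finite union of hyperplanes contains such a product. \qed

\para\label{generic}{\bf Theorem.} \ {\sl Let $g\geq2$.

{\rm (a)} The curves $X_\Gamma$ of genus $g$ with $\Gamma$ of non-zero level are Zariski dense in $M_g$.

{\rm (b)} For some $\Gamma$ of index $(3p-4)(g-1)$ in $\Gamma(T)$, the curve $X_\Gamma$ has genus $g$ and its moduli point lies in no proper closed subset of $M_g$ defined over $\Fb$.}

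\pf (a) Take $\xi_e=T^{-m_e-1}$. These elements are torsion, so $v(\xi_e)\in\Fb$ by \ref{torsion}. By \ref{descent}, the covering $X_\xi\to X(1)$ is defined over $\Fb$, and by \ref{main} its group has non-zero level. By \ref{dense}, these $\Fb$-points of $M_g$ are Zariski dense.

(b) Let $\mathcal I$ be the set of tuples $\xi$ that are linearly independent over $A$. Each set $\{\theta\in\Ah:\|\theta\|=q^{-m-1}\}$ is uncountable, whereas only countably many elements depend linearly on a given finite set. So $\mathcal I$ contains tuples with any prescribed values $\|\xi_e\|=q^{-m_e-1}$. For $\xi\in\mathcal I$, let $Z_\xi$ be the smallest closed subset of $M_g$ that is defined over $\Fb$ and contains $[X_\xi]$.

We claim that only finitely many different sets $Z_\xi$ occur. Fix $\xi^0\in\mathcal I$. For any $\xi\in\mathcal I$, both $(v(\xi_e))_e$ and $(v(\xi^0_e))_e$ are algebraically independent over $\Fb$, by \ref{indep}. So some automorphism $\alpha$ of the abstract field $C$ over $\Fb$ sends the first tuple to the second. The conjugate of $X_\xi\to\P^1$ under $\alpha$ has degree $\#\Sigma$ and type $\{v(\xi_e^0)\}_e$. By \ref{descent}, there are only finitely many such coverings. The moduli points of $X_\xi$ and of its conjugate have the same Zariski closure over $\Fb$, and the claim follows.

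The union of the $Z_\xi$ is therefore closed and defined over $\Fb$. By \ref{dense}, it is all of $M_g$. Since $M_g$ is irreducible, $Z_\xi=M_g$ for some $\xi$. \qed

\end{document}
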